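# The modular Fermat equation without point-counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, free of o-minimality, of two theorems of Pila: his modular analogue of asymptotic Fermat, corrected to exclude some trivial solutions and with an explicit bound, and the Zilber-Pink conjecture for curves in $Y(1)^3$ not defined over $\overline{\mathbb Q}$.

**2010 Mathematics Subject Classification:** 11G18, 11G05, 11D41.

## 1. Introduction

We begin with the analogy from which the problem arises. Let $Y(1)=\mathbb C$ be the $j$-line. Its *special points*, the $j$-invariants of CM elliptic curves, play the part of the roots of unity in $\mathbb C^\times$. The relations $\Phi_N(x,u)=0$ given by the modular polynomials play the part of the relations $u=x^N$. Under this dictionary the Manin-Mumford conjecture becomes the André-Oort conjecture, proved for $Y(1)^2$ by André [1] and for $Y(1)^k$ by Pila [15]. Both are cases of the Zilber-Pink conjecture (ZP).

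Pila [16] applied the dictionary to Fermat's equation, and so asked for the solutions with $x,y\in\mathbb Q$ of
$$
\Phi_N(x,u)=0,\qquad \Phi_M(y,v)=0,\qquad u+v=1,\qquad N,M\ge 1. \tag{$*$}
$$
Theorem 1.1 of [16] (we refer throughout to the arXiv version) states that there are none when $\max\{N,M\}$ is a sufficiently large prime.

Read literally, that statement is false. If $p\equiv1\pmod 3$ then $\Phi_p(0,0)=0$, so $x=u=0$, $y=v=1$ is a solution with $N=p$, $M=1$. The isogeny estimates used in [16] for special $x$ control only the least degree of an isogeny from $x$ to $u$, which need not be $N$.

Call a solution *trivial* if $u=x$ and $N>1$, or if $v=y$ and $M>1$. The coordinate concerned is then one of the thirteen rational special points. These are the only exceptions.

**1.1. Theorem.** *The system $(*)$ has no non-trivial solution with $x,y\in\mathbb Q$ in which $\max\{N,M\}$ is a prime exceeding $L=10^{18}$.*

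The proof in [16] combines Najman's degree bounds [13] with the Pila-Wilkie theorem for a definable family, height bounds for isogeny matrices, and modular Ax-Lindemann. Special $x,y$ require in addition isogeny estimates and a theorem of Kühne. No value of $L$ is obtained there, and we know of no other proof.

Our argument looks at two places of $\mathbb Q$. At the prime $p=\max\{N,M\}$ we find that a non-trivial solution has $N=M=p$ and gives an identity $\Phi_p(x,U)=\Phi_p(y,1-U)$. At the real place this identity is impossible, because the Fourier coefficients of $j$ are positive.

The one deep input is the work of Mazur and of Bilu-Parent-Rebolledo (2.1 below), on which Najman's bounds already rest. In §3 we explain why Mazur's theorem cannot be avoided, and find the best value of $L$. Our argument uses the particular line $u+v=1$ and the primality of $p$. We do not treat the extensions in [16] to other varieties or, conditionally, to composite degrees.

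In §4 we prove the other principal result of [16], its Theorem 1.4.

**1.2. Theorem.** *ZP is true for every irreducible curve $V\subset Y(1)^3$ that is not defined over $\overline{\mathbb Q}$.*

Pila's proof uses gonality bounds, point-counting, functional transcendence, modular Mordell-Lang and André's theorem. Barroero-Dill [4] gave a more conceptual proof by lowering the field of definition of $V$; see [8] for tori and [2, 3] for generalisations. They need André's theorem and a finiteness statement derived from Ax-Schanuel and o-minimality. (Curves over $\overline{\mathbb Q}$ have recently been treated by Papas [14], who quotes 1.2 for the remaining curves.)

We borrow the reduction step of [4], and replace the finiteness statement by a comparison of leading terms at one cusp. The only theorem on special points we use is André's, which is itself a case of 1.2.

## 2. Proof of Theorem 1.1

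Fix a prime $p>37$ and an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$. Let $\mathbb Q_p^{\rm nr}$ be the maximal unramified extension of $\mathbb Q_p$, and put $F=\mathbb Q_p^{\rm nr}(p^{1/12})$.

We use some classical facts; see [9, §11] and [18]. We have $j(\tau)=J(e^{2\pi i\tau})$, where
$$
J(q)=q^{-1}+\sum_{n\ge0}c_nq^n,\qquad c_0=744,\quad c_n\in\mathbb Z_{>0}.
$$
The polynomial $\Phi_N$ has integer coefficients and is, up to sign, monic in each variable. For $0<|q|<1$, in $\mathbb C$ or in $\overline{\mathbb Q}_p$, each root of $\Phi_N(J(q),U)$ has the form $J(w)$ with $w^d=q^a$ and $ad=N$. For $N=p$,
$$
\Phi_p(J(q),U)=\big(U-J(q^p)\big)\prod_{\zeta^p=1}\big(U-J(\zeta q^{1/p})\big). \tag{1}
$$
If $E/\mathbb Q$ has $j$-invariant $x$, then $C\mapsto j(E/C)$ is a Galois-equivariant map from the cyclic subgroups of order $N$ onto the roots of $\Phi_N(x,U)$. It is injective when $x$ is not special. The $p+1$ subgroups of order $p$ will be called *lines*.

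**2.1. Theorem** (Mazur [12]; Bilu-Parent-Rebolledo [6, 7]). *If $E/\mathbb Q$ has no CM and $p>37$, then every orbit of ${\rm Gal}(\overline{\mathbb Q}/\mathbb Q)$ on the lines of $E[p]$ has at least three elements.*

Equivalently, the image of Galois lies neither in a Borel subgroup nor in the normaliser of a split Cartan subgroup. The next lemma is a weak form of Serre's description of inertia [17, §1].

**2.2. Lemma.** *Suppose $E/\mathbb Q$ has good or multiplicative reduction over an extension $F'/\mathbb Q_p^{\rm nr}$ of degree $e$. Then ${\rm Gal}(\overline{\mathbb Q}_p/F')$ has an orbit of length at least $(p-1)/e$ on the lines of $E[p]$.*

**Proof.** If the reduction is ordinary or multiplicative, $E[p]$ is an extension of $\mathbb Z/p\mathbb Z$ by $\mu_p$. So some Galois element has eigenvalues $1$ and $\lambda$, where $\lambda$ has order $n=[F'(\mu_p):F']\ge(p-1)/e$. If $n=1$ there is nothing to prove. Otherwise this element permutes the lines other than its two eigenlines in cycles of length $n$.

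If the reduction is supersingular, the $p^2-1$ non-zero points of $E[p]$ lie in the formal group. By Weierstrass preparation the product of their parameters has absolute value $|p|_p$. So one parameter $t$ satisfies $|p|_p^{1/(p^2-1)}\le|t|_p<1$, and therefore has at least $(p^2-1)/e$ conjugates over $F'$. The corresponding points occupy at least $(p+1)/e$ lines. ∎

**2.3. Lemma.** *Let $x\in\mathbb Q$.*

(a) *If $x$ is not special, $|x|_p\ge1$ and $|x-1728|_p\ge1$, then $\Phi_p(x,U)$ is irreducible over $\mathbb Q$.*

(b) *If $|x|_p\le1$ and $p\nmid M$, then all roots of $\Phi_M(x,U)$ lie in $F$.*

(c) *If $|x|_p\le1$, then every root $u\ne x$ of $\Phi_p(x,U)$ has a conjugate over $\mathbb Q$ outside $F$.*

**Proof.** (a) (Compare [13, §3].) The curve
$$
Y^2+XY=X^3-\frac{36X+1}{x-1728}
$$
has $j$-invariant $x$ and $p$-integral coefficients. Its invariant of weight four, $x/(x-1728)$, is a $p$-adic unit, so its reduction is good or multiplicative. By 2.2 with $e=1$, some orbit of ${\rm Gal}(\overline{\mathbb Q}/\mathbb Q)$ omits at most two lines. By 2.1 it omits none.

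(b) Take $E/\mathbb Q$ with $j$-invariant $x$, in short Weierstrass form. Over $F$ we can rescale so that the discriminant is a unit, and the coefficients are then integral because $x$ is. Thus $E$ has good reduction over $F$. The residue field is algebraically closed and $p\nmid M$, so $E[M]\subset E(F)$.

(c) Suppose $x$ is not special. By 2.1, $u$ has at least three conjugates. If all lay in $F$, then ${\rm Gal}(\overline{\mathbb Q}_p/F)$ would fix three lines of $E[p]$, and hence every line. This contradicts 2.2 with $e=12$.

Suppose $x$ is special. Its order $\mathcal O$, in an imaginary quadratic field $K$, has class number one and conductor $f\le3$. The order of $u$ has conductor $f$ or $pf$, and the former would give $u=x$. So $K(u)$ is the ring class field of conductor $pf$, and (see [9, §§7, 11])
$$
{\rm Gal}(K(u)/K)\cong(\mathcal O/p\mathcal O)^\times/\,\mathbb F_p^\times\mathcal O^\times .
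$$
This group has order at least $(p-1)/3>12$. The local units at any prime of $K$ above $p$ map onto it, so that prime is totally ramified in $K(u)$. But $F$ has ramification index $12$ and contains $K$, since it contains every quadratic extension of $\mathbb Q_p$. Hence $u\notin F$. ∎

We turn to the real place.

**2.4. Lemma.** *Let $x,y\in\mathbb R$, and suppose $\Phi_p(x,U)$ has no repeated root. Then $\Phi_p(x,U)\ne\Phi_p(y,1-U)$.*

**Proof.** The functions
$$
j(it)=J(e^{-2\pi t}),\qquad j\big((1+it)/2\big)=J(-e^{-\pi t})
$$
are invariant under $t\mapsto1/t$. On $t\ge1$ the first increases from $1728$ to $+\infty$, and the second decreases from $1728$ to $-\infty$ (see [18, V.2.1]). The second equals $-3375$ at $t=\sqrt7$. In particular we may write $x=J(q)$, $y=J(r)$ with non-zero $q,r\in[-e^{-\pi},e^{-2\pi}]$.

Take $q^{1/p}$ real in (1). Complex conjugation exchanges the roots indexed by $\zeta$ and $\zeta^{-1}$. As the roots are distinct, just two are real, namely $A=J(q^p)$ and $a=J(q^{1/p})$. They arise from $x$ on replacing $t\ge1$ by $pt$ and by $t/p$. Since $pt\ge\max\{t/p,\,p/t,\,\sqrt7\}$, we have
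$$
1728\le a<A\quad\text{if }q>0;\qquad A<a\le1728\ \text{ and }\ A\le-3375\quad\text{if }q<0.
$$

Now suppose the two polynomials are equal. Then the same statements hold for $B=J(r^p)$ and $b=J(r^{1/p})$, and $\{A,a\}=\{1-B,1-b\}$. If $q,r$ were both positive, $A+B$ and $A+b$ would both exceed $1$. If $q,r$ were both negative, both sums would be negative. So by symmetry we may assume $r<0<q$. Then $A$ is the larger member of its pair and $B$ the smaller member of its pair, whence
$$
J(q^p)+J(r^p)=1.
$$
On the other hand $J(q^p)+J(-q^p)=2\sum_{n\ge0} c_{2n}q^{2np}>1$. Since $J$ decreases on $[-e^{-\pi},0)$, it follows that $|r|<q$.

The other $p$ roots on each side are also matched in pairs with sum $1$. Adding them up,
$$
p=\sum_{\zeta^p=1}\big(J(\zeta q^{1/p})+J(\zeta r^{1/p})\big)=p\sum_{n\ge0}c_{pn}(q^n+r^n)\ge1488\,p,
$$
which is absurd. ∎

**2.5. Proof of Theorem 1.1.** By symmetry we may assume $N=p\ge M$, so that a non-trivial solution has $u\ne x$. For each conjugate $u'$ of $u$, the number $1-u'$ is a root of $\Phi_M(y,U)$.

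It suffices to show that $M=p$ and $[\mathbb Q(u):\mathbb Q]=p+1$. For then $\Phi_p(x,U)$ and $\Phi_p(y,1-U)$, being monic of degree $p+1$, both equal the minimal polynomial of $u$. This contradicts 2.4.

Suppose first that $|x|_p>1$. Then $x$ is not special, and $\Phi_p(x,U)$ is irreducible by 2.3(a). In $\overline{\mathbb Q}_p$ the series $J$ maps $0<|q|_p<1$ onto $|w|_p>1$, with $|J(q)|_p=|q|_p^{-1}$. So by (1), $u$ has conjugates of absolute values $|x|_p^{p}$ and $|x|_p^{1/p}$, and $\Phi_M(y,U)$ has roots of these same absolute values. This forces $|y|_p>1$. All roots of $\Phi_M(y,U)$ then have absolute value between $|y|_p^{1/M}$ and $|y|_p^M$. Therefore
$$
|x|_p^{\,p}\le|y|_p^{M}\le|x|_p^{M^2/p},
$$
and $M=p$, as required.

Suppose next that $|x|_p\le1$. Then $u$, $v$ and $y$ are $p$-integral too. By 2.3(c), $\Phi_M(y,U)$ has a root outside $F$, so $M=p$ by 2.3(b). Kronecker's congruence gives
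$$
\Phi_p(x,U)\equiv(U-x^p)(U^p-x)\equiv(U-x)^{p+1}\pmod p .
$$
So $u$ and $x$ have the same reduction, as do $v$ and $y$. Hence $x+y\equiv1\pmod p$.

The rational special points are (see [9, §12])
$$
0,\ \ 12^3,\ \ 20^3,\ \ 2\cdot30^3,\ \ 66^3,\ \ 255^3,
$$
$$
-15^3,\ \ -32^3,\ \ -96^3,\ \ -3\cdot160^3,\ \ -960^3,\ \ -5280^3,\ \ -640320^3 .
$$
Any $\sigma,\sigma'$ in this list satisfy $0<|\sigma+\sigma'-1|<10^{18}<p$. So at least one of $x,y$ is congruent modulo $p$ to no member of the list. As the list includes $0$ and $1728$, 2.3(a) applies to that one. Thus $\mathbb Q(u)=\mathbb Q(v)$ has degree $p+1$. ∎

## 3. How small can $L$ be?

Suppose $\Phi_p(x,u)=0$ with distinct $x,u\in\mathbb Q$. Taking $y=v=1-u$ and $M=1$ gives a non-trivial solution of $(*)$. So Theorem 1.1, with any value of $L$, contains Mazur's theorem that rational isogenies of non-CM curves have bounded prime degree. The $37$-isogenous pair $x=-7\cdot11^3$, $u=-7\cdot137^3\cdot2083^3$ shows that we need $L\ge37$. With two further citations, §2 attains this value.

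**3.1. Proposition.** *Theorem 1.1 holds with $L=37$.*

**Proof.** Only the last paragraph of 2.5 uses more than $p>37$, and there we already know that $M=p$. By Kühne [11], no two special points have sum $1$. So one of $u,v$, and hence one of $x,y$, is not special. By Furio-Lombardo [10], the mod $p$ Galois image of a non-CM curve over $\mathbb Q$ contains a non-split Cartan subgroup when $p>37$. Such a subgroup is transitive on lines, so again $[\mathbb Q(u):\mathbb Q]=p+1$. ∎

## 4. Proof of Theorem 1.2

This section is independent of §§2 and 3. We spread $V$ out into a surface, so that its unlikely points become special curves on that surface.

**4.1. Definition.** The *special surfaces* in $Y(1)^3$ are, up to permuting the coordinates $x,y,z$, the planes $x=\sigma$ with $\sigma$ special and the surfaces $\Phi_N(x,y)=0$. The proper *special subvarieties* are the irreducible components of intersections of special surfaces.

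Up to permutation, a special curve is therefore of one of three kinds:

(i) a line $x=\sigma$, $y=\sigma'$, with $\sigma,\sigma'$ special;

(ii) a curve $x=\sigma$, $\Phi_N(y,z)=0$, with $\sigma$ special;

(iii) the image of $\tau\mapsto(j(\tau),j(g\tau),j(h\tau))$, where $g,h$ are primitive integer matrices of positive determinant.

Every special point of $Y(1)^3$ lies on a special curve. So ZP for a curve $V$ (see [16, §7]) says that either $V$ lies in a special surface, or only finitely many of its points lie on special curves.

**4.2. Theorem** (André [1]). *An irreducible plane curve containing infinitely many points with both coordinates special is given by $\Phi_N(x,y)=0$, or by $x=\sigma$ or $y=\sigma$ with $\sigma$ special.*

For a plane curve $C$ over $\overline{\mathbb Q}$ this follows from 1.2 applied to $C\times\{\pi\}$, so any proof of 1.2 must use or reprove it.

The next statement is a case of André-Oort for $Y(1)^3$ [15], but we prove it directly. Bilu-Luca-Masser [5] earlier used $q$-expansions to study the special subvarieties of a particular hypersurface.

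**4.3. Proposition.** *An irreducible surface $S\subset Y(1)^3$ which is not special contains only finitely many special curves.*

**Proof.** Let $S$ be defined by an irreducible polynomial $G=\sum G_{mkl}\,x^my^kz^l$ of degree $d$. A special surface meets $S$ in dimension at most one, and so contains only finitely many curves of $S$. We may therefore discard the curves lying in any finite collection of special surfaces. Let $T\subset S$ be a special curve.

Suppose $T$ is of kind (i). Then $(\sigma,\sigma')$ is a common zero of the coefficients of $G$ as a polynomial in $z$. If $G$ involves $z$, these coefficients have no common factor, and so have finitely many common zeros. If it does not, finiteness follows from 4.2.

Suppose $T$ is of kind (ii). The polynomial $G(\sigma,y,z)$ is non-zero, as $S$ is not the plane $x=\sigma$, and it is divisible by $\Phi_N(y,z)$. Hence $N\le d$, and we discard $T$.

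Suppose $T$ is of kind (iii), and put $N=\det g$, $M=\det h$. Then $\Phi_N(x,y)=\Phi_M(x,z)=0$ on $T$, so we may assume $N,M>d$.

We first choose a cusp. For each prime $\ell\mid NM$, the kernels of $g$ and $h$ modulo $\ell$ are proper subspaces of $\mathbb F_\ell^2$, so they do not cover it. By the Chinese remainder theorem some $w\in\mathbb Z^2$ avoids all these kernels, and we may divide $w$ by its content to make it primitive. A prime dividing $gw$ or $hw$ would have to divide $NM$, so $gw$ and $hw$ are primitive too.

Take $\gamma\in{\rm SL}_2(\mathbb Z)$ with first column $w$. Left multiplication by ${\rm SL}_2(\mathbb Z)$ brings the first column of each of $g\gamma$, $h\gamma$ to $(1,0)^t$. Replacing $\tau$ by $\gamma\tau$, we see that $T$ is parameterised by
$$
\Big(j(\tau),\ j\Big(\frac{\tau+b}{N}\Big),\ j\Big(\frac{\tau+c}{M}\Big)\Big),\qquad b,c\in\mathbb Z .
$$
Write $N/M=r/s$ in lowest terms and put $\theta=rb/N-sc/M$. The projection of $T$ to the $(y,z)$-plane is the modular curve
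$$
\{(j(\tau_2),j(\tau_3)):\ r\tau_2-s\tau_3=\theta\}. \tag{2}
$$
Since $r,s$ are coprime and $j$ has period $1$, this curve depends only on $r$, $s$ and $\theta$ modulo $\mathbb Z$.

Let $\tau\to i\infty$. Along $T$,
$$
x^my^kz^l\ \sim\ e^{-2\pi i(kb/N+lc/M)}\;e^{-2\pi i\tau(m+k/N+l/M)} .
$$
Call $m+k/N+l/M$ the weight of the monomial. For monomials of $G$ we have $0\le k/N+l/M<1$, so the weight determines $m$. Among the monomials of $G$ of greatest weight, let $x^my^kz^l$ have the least $k$. The others then have the form $x^my^{k+\nu r}z^{l-\nu s}$ with $\nu\ge1$. As $G$ vanishes on $T$, their leading terms cancel:
$$
\sum_{\nu\ge0}G_{m,\,k+\nu r,\,l-\nu s}\;e^{-2\pi i\nu\theta}=0 .
$$
The term with $\nu=0$ is non-zero, so some other term is non-zero, and therefore $r,s\le d$. Thus $e^{-2\pi i\theta}$ is a root of one of finitely many non-zero polynomials determined by $G$. This leaves finitely many possibilities for the curve (2), and $T$ lies in one of finitely many special surfaces. ∎

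**4.4. Proof of Theorem 1.2.** We may assume that $V$ lies in no special surface. Choose algebraically closed fields
$$
\overline{\mathbb Q}=K_0\subset K_1\subset\cdots\subset K_n\subset\mathbb C,
$$
each of transcendence degree one over its predecessor, with $V$ defined over $K_n$. Let $K=K_i$ be the last of them over which $V$ is not defined. Then $V\cap K^3$ is finite, since otherwise it would be dense in $V$, and $V$ would be defined over $K$.

A point of $V$ which is generic over $K_{i+1}$ has transcendence degree at most two over $K$. Its locus $S$ over $K$ is irreducible, contains $V$, and is not equal to $V$. So $S$ is a surface. It is not special, because it contains $V$.

Suppose $P\in V\setminus K^3$ lies on a special curve $T$. The set $S\cap T$ is defined over $K$ and has a point outside $K^3$, so it is infinite. Hence $T\subset S$. By 4.3 there are finitely many such $T$, and each meets $V$ in a finite set. ∎
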